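\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\Ad}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\HN}{\mathcal H_N}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fs}{\mathfrak s}
\newcommand{\e}{\mathbf e}
\newcommand{\vu}{\mathbf u}
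\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vh}{\mathbf h}
\newcommand{\TN}{\operatorname{T}_N}
\newcommand{\OPN}{\operatorname{Op}_N}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dd}{\mathrm d}
\newcommand{\cc}{\mathrm c}

\begin{document}

\title[Rational cat maps and linear recurrences]{On quantum ergodicity for rational cat maps and for cat maps modulo linear recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigenfunctions of a quantised cat map become uniformly distributed for almost all moduli $N$, by work of P.~Kurlberg and Z.~Rudnick (2001), but not for all of them, by work of F.~Faure, S.~Nonnenmacher and S.~De~Bi\`evre (2003). P.~Kurlberg and Z.~Rudnick (2000) have removed the exceptions by imposing the whole group of Hecke symmetries. Here we show that one Hecke operator is enough, even without the cat map itself: for a fixed non-integral matrix $B\in\Sp(2d,\Q)$, subject to natural conditions, all eigenfunctions of its quantisation become uniformly distributed as $N$ runs through \emph{all} integers coprime to the denominator of $B$. For the usual two-dimensional cat map $A$, the same method decides quantum unique ergodicity along a wide class of linear recurrence sequences of moduli, including all sequences with $N_{k+1}=\tr (A)N_k-N_{k-1}+b$. No lower bound on the period modulo $N$ is used. Instead we combine the commutation relations with the theorem of F.~and M.~Riesz.
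\end{abstract}

\keywords{Quantum unique ergodicity, cat map, Hecke operator, linear recurrence sequence, Fourier--Stieltjes transform}
\subjclass[2020]{11B37, 42A16, 81Q50}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Quantised linear maps and their exceptional moduli}

We study the eigenfunctions of the quantised cat map of Hannay and Berry~\cite{HB}, and we keep to the notation of~\cite{BS1,KORS}.

For $N\ge1$, let $\HN=L^2((\Z/N\Z)^d)$. A row vector $\vu=(\vu_1,\vu_2)\in\Z^d\times\Z^d$ acts on $\HN$ by the unitary operator
\[
(\TN(\vu)\varphi)(\vw)=\e\Bigl(\frac{\vu_1\cdot\vu_2}{2N}+\frac{\vu_2\cdot\vw}{N}\Bigr)\varphi(\vw+\vu_1),
\qquad \e(z)=\exp(2\pi iz),
\]
which depends only on $\vu$ modulo $2N$. With $\omega(\vu,\vv)=\vu_1\cdot\vv_2-\vu_2\cdot\vv_1$, these operators satisfy
\begin{equation}\label{eq:Weyl}
\TN(\vu)\TN(\vv)=\e\bigl(\omega(\vu,\vv)/2N\bigr)\TN(\vu+\vv).
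\end{equation}
An observable $f\in C^\infty(\TT^{2d})$, where $\TT=\R/\Z$, is quantised as
\[
\OPN(f)=\sum_{\vu\in\Z^{2d}}\widehat f(\vu)\TN(\vu).
\]
If $A\in\Sp(2d,\Z)$ and $A\equiv I\pmod 2$, then there is a unitary operator $U_N(A)$, unique up to a scalar, with
\begin{equation}\label{eq:Egorov}
U_N(A)^*\TN(\vu)U_N(A)=\TN(\vu A),\qquad \vu\in\Z^{2d}.
\end{equation}
The {\it discrepancy\/} of its eigenfunctions is
\[
\Delta_A(f,N)=\max_\psi\Bigl|\langle\OPN(f)\psi,\psi\rangle-\int_{\TT^{2d}}f(\vx)\,d\vx\Bigr|,
\]
where $\psi$ ranges over the eigenfunctions of $U_N(A)$ of norm one. We say that $A$ satisfies {\it quantum unique ergodicity\/} (QUE) along a sequence $\cN$ if, for every $f\in C^\infty(\TT^{2d})$,
\[
\lim_{N\to\infty,\ N\in\cN}\Delta_A(f,N)=0.
\]

For $d=1$ and hyperbolic $A$, Kurlberg and Rudnick~\cite{KR2001} have proved QUE along a sequence of density one. Power savings have then been obtained by Bourgain~\cite{Bou} and by Ostafe, Shparlinski and Voloch~\cite{OSV}, and the case $d\ge2$ is due to Kurlberg, Ostafe, Rudnick and Shparlinski~\cite{KORS}. Bhakta and Shparlinski~\cite{BS1} have asked how large $\cN$ can be, and have also asked for explicit sequences $\cN$. They have shown that the powers of a suitable fixed prime form such a sequence, see also~\cite{BS2}. All these results rest on a lower bound of the form $N^\delta$ for the order $\ord(A,N)$ of $A$ modulo $N$, or on a similar bound modulo a large divisor of $N$.

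Some restriction on $N$ is necessary. Faure, Nonnenmacher and De Bi\`evre~\cite{FND} have shown that for $d=1$, QUE fails along certain linear recurrence sequences of Fibonacci type, for which $\ord(A,N)=O(\log N)$. The known way to reach all $N$ is to use the {\it Hecke operators\/}, which quantise the symplectic matrices commuting with $A$ modulo $2N$. By the results of Kurlberg and Rudnick~\cite{KRDuke} and Kelmer~\cite{Kel}, the joint eigenfunctions of the whole Hecke group become uniformly distributed, provided $A$ has no nonzero invariant rational isotropic subspace. These proofs again use that the group is large, namely of order $N^{d+o(1)}$.

On arithmetic surfaces, Brooks and Lindenstrauss~\cite{BL} need only the Laplacian and a single Hecke operator. For cat maps, the group generated by a few fixed Hecke operators is not known to be large for every $N$, and we are led to the following two questions.

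\begin{prob}\label{prob:Hecke}
Determine how many Hecke operators are needed to remove the exceptional moduli.
\end{prob}

\begin{prob}\label{prob:rec}
Among the linear recurrence sequences whose characteristic roots are powers of the eigenvalues of $A$, determine those along which QUE fails.
\end{prob}

\subsection{Rational matrices and all moduli}

Let $B\in\Sp(2d,\Z[1/q])$, where $q$ is odd and $B\equiv I\pmod2$. If $\gcd(N,q)=1$, then by strong approximation there is $B_N\in\Sp(2d,\Z)$ with $B_N\equiv B\pmod{2N}$. We put $U_N(B)=U_N(B_N)$. Up to a scalar this does not depend on the choice of $B_N$, so $\Delta_B(f,N)$ is well defined. Classically, $B$ acts on $\TT^{2d}$ as a finitely valued correspondence. If $B$ commutes with $A$, then $U_N(B)$ is a Hecke operator for $A$.

We call unit vectors $\psi_N$ {\it approximate eigenfunctions\/} of unitary operators $U_N$ if $\|U_N\psi_N-z_N\psi_N\|\to0$, however slowly, for some $z_N\in\C$.

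\begin{theorem}\label{thm:all}
Let $B$ be as above, and assume that
\begin{itemize}
\item[(a)] no positive power of $B$ preserves a nonzero isotropic subspace of $\Q^{2d}$;
\item[(b)] no eigenvalue of $B$ is an algebraic integer;
\item[(c)] every eigenvalue of $B$ has a conjugate off the unit circle.
\end{itemize}
Then $B$ satisfies QUE along the sequence of all integers $N$ coprime to $q$. More generally, for any approximate eigenfunctions $\psi_N$ of $U_N(B)$ and any $f\in C^\infty(\TT^{2d})$, we have
\[
\langle\OPN(f)\psi_N,\psi_N\rangle\to\int_{\TT^{2d}}f(\vx)\,d\vx .
\]
\end{theorem}

For $d=1$ the conditions say that $\tr B\notin\Z$, that $|\tr B|>2$, and that $(\tr B)^2-4$ is not a square in $\Q$. For example, we can take
\begin{equation}\label{eq:example}
A=\begin{pmatrix}5&8\\8&13\end{pmatrix},\qquad
B=\frac{3I+2A}{11}=\frac1{11}\begin{pmatrix}13&16\\16&29\end{pmatrix}.
\end{equation}
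This matrix $B$ has infinitely many moduli of logarithmic period, just as $A$ does. Indeed, if $\mu$ is an eigenvalue of $B$, then $B^{2k}\equiv I$ modulo $N=11^{k-1}(\mu^k-\mu^{-k})/(\mu-\mu^{-1})$. By Theorem~\ref{thm:all}, these moduli produce no scars.

Thus the answer to Problem~\ref{prob:Hecke} is that one operator suffices, for all $N$ for which it is defined. If the cat map itself is kept, then any non-integral Hecke operator can be used.

\begin{cor}\label{cor:Hecke}
Let $A\in\Sp(2d,\Z)$, $A\equiv I\pmod 2$, have an irreducible characteristic polynomial, and assume that no ratio of two distinct eigenvalues of $A$ is a root of unity. Let $B\in\Sp(2d,\Z[1/q])$, with $q$ odd and $B\equiv I\pmod 2$, be any matrix which commutes with $A$ and whose characteristic polynomial is not in $\Z[X]$. Then the joint eigenfunctions of $U_N(A)$ and $U_N(B)$ become uniformly distributed as $N\to\infty$ through all integers coprime to $q$.
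\end{cor}

\begin{rem}
Condition~(b) cannot be dropped, by~\cite{FND}. Neither can~(a), since for $B=\operatorname{diag}(3,1/3)$ the function supported at $0$ is an eigenfunction for every $N$.
\end{rem}

\subsection{Integer matrices and linear recurrence moduli}\label{sec:rec}

We now turn to the usual cat map, with no Hecke operators. Let $A\in\SL(2,\Z)$ with $A\equiv I\pmod2$ and $\tr A>2$. Let $\lambda>1$ be its larger eigenvalue, let $K=\Q(\lambda)$, and let $\alpha\mapsto\alpha'$ be the nontrivial automorphism of $K$. We consider sequences of positive integers
\begin{equation}\label{eq:Nk}
N_k=P(\lambda^k),\qquad k\ge k_0,
\end{equation}
where $P\in K[X,X^{-1}]$ is not constant. As the $N_k$ are rational, the coefficients of $X^j$ and $X^{-j}$ in $P$ are conjugate. Hence the exponents in $P$ range from $-D$ to $D$ for some $D\ge1$, and $P$ has $2D$ roots in $\C^*$. We call a root $\mu$ {\it dependent\/} if $\mu^w=\lambda^s$ for some integers $w\ge1$ and $s$, and {\it independent\/} otherwise.

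\begin{theorem}\label{thm:rec}
Let $N_k$ be given by~\eqref{eq:Nk}.
\begin{itemize}
\item[(i)] If all roots of $P$ are simple and dependent, then there is $f\in C^\infty(\TT^2)$ with
\[
\liminf_{k\to\infty}\Delta_A(f,N_k)>0.
\]
\item[(ii)] Suppose that $P$ has a root $\mu$ which is multiple or independent. Suppose also that either $D=1$, or $\zeta\mu$ is not a root of $P$ for any root of unity $\zeta\ne1$. Then $A$ satisfies QUE along $(N_k)$.
\end{itemize}
\end{theorem}

This answers Problem~\ref{prob:rec} for the sequences~\eqref{eq:Nk} whenever no ratio of distinct roots of $P$ is a root of unity. It also answers it for $D=1$, which covers all unbounded sequences of positive integers with $N_{k+1}=\tr(A)N_k-N_{k-1}+b$. The roots are easy to find in the next two cases.

\begin{cor}\label{cor:rec}
\begin{itemize}
\item[(i)] For $N_k=\alpha\lambda^k+\alpha'\lambda^{-k}$, QUE holds if and only if $\alpha'/\alpha$ is not a unit.
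\item[(ii)] For $N_k=\tr(A^k)+c$, QUE holds if and only if $|c|\ge2$ and $\Q(\sqrt{c^2-4})\ne K$.
\end{itemize}
\end{cor}

For the matrix $A$ in~\eqref{eq:example}, QUE therefore fails along every sixth term of $1,1,2,3,5,8,\ldots$, but holds along every sixth term of $1,4,5,9,14,23,\ldots$. Along $\tr(A^k)+c$ it fails for $|c|=0,1,3,7,18,\ldots$ and holds for $|c|=2,4,5,6,8,\ldots$.

The proofs do not count solutions of congruences. If a matrix element $\langle\TN(\vu)\psi,\psi\rangle$ does not decay, then the limiting commutation phases of the operators $\TN(\vu B^j)$ form a ratio of two positive definite sequences (Section~\ref{sec:TN}). These phases are the values of an additive character of a number field on a geometric progression, and we show that such a character must be of a very special kind (Section~\ref{sec:char}). In each application we compute the character and find that it is not of this kind.

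The idea that non-commutation can force an invariant state to be the trace goes back to the work of Narnhofer and Thirring~\cite{NT} on irrational rotation algebras, see also~\cite{Nesh}. The use of limits of translates together with the theorem of F.~and M.~Riesz is due to Helson~\cite{Hel}.

\begin{rem}
Our arguments use compactness and, unlike those of~\cite{BS1,BS2}, give no rate of convergence. They also do not decide whether an {\it integer\/} matrix with $d\ge2$ can satisfy QUE along all $N$.
\end{rem}

\subsection{Notation}

We write $Y\ll Z$, $Z\gg Y$ or $Y=O(Z)$ if $|Y|\le CZ$, where $C$ may depend on the fixed matrices, polynomials and vectors, but not on $N$ or $k$. For $z\in\TT$, we let $\|z\|$ be its distance to $0$. A set of integers has {\it bounded gaps\/} if it meets every interval of some fixed length. The letter $p$ denotes a prime, and $\{x\}_p\in\Z[1/p]/\Z$ is the fractional part of $x\in\Q_p$.

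\section{Operators $\TN$ and Fourier--Stieltjes transforms}\label{sec:TN}

\subsection{Preliminaries}\label{sec:prelim}

The Fourier coefficients of an observable are summable. So, to prove uniform distribution, it suffices to show that $\langle\TN(\vu)\psi_N,\psi_N\rangle\to0$ for each fixed nonzero $\vu\in\Z^{2d}$.

Let $\cB(\Z^r)$ be the set of functions
\[
G(\vx)=\int_{\TT^r}\e(\vx\cdot\mathbf t)\,d\sigma(\mathbf t),
\]
where $\sigma$ is a finite complex measure. It is closed under sums, products, translations and complex conjugation. We put $\fM(G)=\sigma(\{0\})$, and we write $G=G^\dd+G^\cc$ according to the discrete and continuous parts of $\sigma$. We use the following standard facts, see~\cite{Rud1}.

\begin{itemize}
\item The averages of $G$ over large cubes tend to $\fM(G)$, uniformly in the position of the cube. In particular, for $r=1$ the set $\{j:\ |G(j)|\ge|\fM(G)|/2\}$ has bounded gaps.
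\item We have $\fM(|G^\cc|^2)=0$ (Wiener's lemma).
\item The function $G^\dd$ is almost periodic. Thus, given finitely many functions $G$, a vector $\vh\in\Z^r$ and $\eta>0$, the integers $m$ such that $\sup_\vx|G^\dd(\vx+m\vh)-G^\dd(\vx)|\le\eta$ for all these $G$ form a set with bounded gaps.
\end{itemize}

We call $G\in\cB(\Z)$ {\it singular\/} if $\sigma$ is singular with respect to Lebesgue measure. The first part of the next lemma is Helson's translation lemma.

\begin{lem}\label{lem:Helson}
Let $G\in\cB(\Z)$.
\begin{itemize}
\item[(i)] If $t_n\to\infty$ and $G(t_n+j)\to G_\infty(j)$ for every $j\in\Z$, then $G_\infty\in\cB(\Z)$ is singular and $\fM(G_\infty)=\fM(G)$.
\item[(ii)] If $G$ is singular and $\sum_{j<0}|G(j)|<\infty$, then $G=0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\varphi$ be a weak-$*$ limit point of the functions $x\mapsto\e(t_nx)$ in $L^\infty(|\sigma|)$. Then $G_\infty$ is the transform of $\varphi\sigma$. By the Riemann--Lebesgue lemma, $\varphi$ vanishes almost everywhere with respect to the absolutely continuous part of $\sigma$. If $0$ is an atom of $\sigma$, then $\varphi(0)=1$.

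(ii) After subtracting from $\sigma$ a measure with a continuous density, we obtain a measure whose transform vanishes for $j<0$. By the theorem of F.~and M.~Riesz~\cite[Theorem~17.13]{Rud2}, such a measure is absolutely continuous. So $\sigma$ is both absolutely continuous and singular.
\end{proof}

\subsection{Admissible phases}

\begin{defn}
A function $a:\Z^r\to\TT$ is {\it admissible\/} if there is $G\in\cB(\Z^r)$ with
\[
G\ge0,\qquad \fM(G)>0,\qquad G\cdot\e(a)\in\cB(\Z^r).
\]
\end{defn}

The following statement takes the place of the moment inequality of~\cite{KR2001}.

\begin{lem}\label{lem:adm}
Let $N\to\infty$ along some sequence. For each $N$, let $B_{N,1},\ldots,B_{N,r}\in\Sp(2d,\Z)$ be commuting matrices congruent to $I$ modulo $2$, and write $B_N^\vx=B_{N,1}^{x_1}\cdots B_{N,r}^{x_r}$. Let $\psi_N$ be approximate eigenfunctions of each $U_N(B_{N,i})$. Suppose that $|\langle\TN(\vu)\psi_N,\psi_N\rangle|\ge c>0$ for a fixed $\vu$, and that the limit
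\[
a(\vx)=\lim_{N\to\infty}\omega(\vu B_N^\vx,\vu)/N
\]
exists in $\TT$ for every $\vx\in\Z^r$. Then $a$ is admissible.
\end{lem}

\begin{proof}
Put $W_\vx=\TN(\vu B_N^\vx)$ and $\psi=\psi_N$. Passing to a subsequence, we may assume that the limits
\[
m=\lim\langle W_0\psi,\psi\rangle,\quad
H_1(\vx)=\lim\langle W_0^*W_\vx\psi,\psi\rangle,\quad
H_2(\vx)=\lim\langle W_\vx W_0^*\psi,\psi\rangle
\]
exist. Conjugating a unitary operator $Y$ by $U_N(B_{N,i})$ changes $\langle Y\psi,\psi\rangle$ by $o(1)$. Hence~\eqref{eq:Egorov} gives
\begin{align*}
H_1(\vx-\vy)-|m|^2&=\lim\langle W_\vx\psi-m\psi,\,W_\vy\psi-m\psi\rangle,\\
H_2(\vx-\vy)&=\lim\langle W_\vy^*\psi,\,W_\vx^*\psi\rangle .
\end{align*}
So $H_1-|m|^2$ and $H_2$ are positive definite. By Bochner's theorem, $H_1,H_2\in\cB(\Z^r)$ and $\fM(H_1)\ge c^2$. By~\eqref{eq:Weyl} we have $H_1=\e(a)H_2$. Now take $G=|H_1|^2=|H_2|^2$. Then $G\cdot\e(a)=H_1\overline{H_2}\in\cB(\Z^r)$ and $\fM(G)\ge c^4$.
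\end{proof}

The next lemma allows us to isolate a single characteristic root of a linear recurrence.

\begin{lem}\label{lem:isolate}
Let $a:\Z^r\to\TT$ be admissible, and let $\vh\in\Z^r$ and $n\ge0$. There is $m\ge1$ such that for all integers $c_0,\ldots,c_n$ the function
\[
\vx\mapsto\sum_{i=0}^nc_i\,a(\vx+im\vh)
\]
is admissible.
\end{lem}

\begin{proof}
We may assume that $0\le G\le1$. Put $\Pi(\vx)=\prod_{i=0}^nG(\vx+im\vh)$. By Wiener's lemma, the mean of such a product does not change if $G$ is replaced by $G^\dd$. By almost periodicity we can thus choose $m\ge1$ so that $\fM(\Pi)$ is as close as we wish to $\fM(G^{n+1})\ge\fM(G)^{n+1}$. In particular we can ensure that $\fM(\Pi)>0$.

Now let $\widetilde G(\vx)=\prod_iG(\vx+im\vh)^{|c_i|}$. We have $\widetilde G\ge\Pi^C$ for some $C\ge1$, so $\fM(\widetilde G)\ge\fM(\Pi)^C>0$. The product of $\widetilde G(\vx)$ and $\e\left(\sum_ic_ia(\vx+im\vh)\right)$ is a product of translates of $G\cdot\e(\pm a)$, so it lies in $\cB(\Z^r)$.
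\end{proof}

\section{Additive characters and geometric progressions}\label{sec:char}

\subsection{Characters of number fields}

Let $F$ be a number field with ring of adeles $\Ad_F$. Define
\[
\chi_\Q(x)=x_\infty-\sum_p\{x_p\}_p\in\TT\quad\text{for }x\in\Ad_\Q,
\qquad \chi_F=\chi_\Q\circ\Tr_{F/\Q}.
\]
The character $\chi_F$ vanishes on $F$, and every homomorphism $F\to\TT$ has the form $x\mapsto\chi_F(\xi x)$ with $\xi\in\Ad_F$, see~\cite[Chapter~IV]{Weil}.

We call $\mu\in F^*$ {\it non-degenerate\/} if it is not a root of unity and $\Q(\mu^m)=F$ for all $m\ge1$. The aim of this section is the following result.

\begin{prop}\label{prop:rigid}
Let $\mu\in F^*$ be non-degenerate and let $\xi\in\Ad_F$. If $j\mapsto\chi_F(\xi\mu^j)$ is admissible, then there is $\beta\in F$ such that $\xi_v=\beta$ for every place $v$ of $F$ with $|\mu|_v>1$.
\end{prop}

Let $S$ consist of the archimedean places and the places with $|\mu|_v\ne1$. Put
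\[
V=\prod_{v\in S}F_v=V^+\oplus V^0\oplus V^-,\qquad |y|=\max_{v\in S}|y_v|_v,
\]
where the three summands correspond to $|\mu|_v>1$, $|\mu|_v=1$ and $|\mu|_v<1$. Only archimedean places occur in $V^0$, and $V^+\neq V$ by the product formula. We embed $F$ diagonally in $V$, and we let $\chi_S:V\to\TT$ be the sum of the local components of $\chi_F$ at $v\in S$.

The ring of $S$-integers is the integral closure of $R=\Z[\mu,\mu^{-1}]$, so it contains $R$ with finite index. Hence $R$ is a lattice in $V$. Let $\cX$ be the compact group of all homomorphisms $R\to\TT$, on which $\mu$ acts by $(\mu x)(r)=x(\mu r)$. By duality, the map
\[
\pi:V\to\cX,\qquad \pi(y)(r)=\chi_S(yr),
\]
is a surjective local homeomorphism commuting with $\mu$. Its kernel is a lattice which contains $R$ and is contained in $F$. The points of $\pi(F)$ have finite order, and so they have finite orbits under $\mu$. We put
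\[
\cX^0=\pi(F+V^0).
\]

\begin{lem}\label{lem:small}
There is $\eta>0$ such that every $x\in\cX$ with $\|x(\mu^j)\|\le\eta$ for all $j\in\Z$ lies in $\pi(V^0)$.
\end{lem}

\begin{proof}
Let $C=\max\{|\mu|,|\mu^{-1}|\}$, and choose $\varepsilon>0$ so that $\pi$ is injective on $\{|y|\le C\varepsilon\}$. The powers of $\mu$ generate $R$ as a group. So, if $\eta$ is small, then for every $j\in\Z$ we can write $\mu^jx=\pi(y_j)$ with $|y_j|\le\varepsilon$. By injectivity, $y_{j+1}=\mu y_j$. Thus $\mu^jy_0$ is bounded for $j\in\Z$, which means that $y_0\in V^0$.
\end{proof}

\begin{lem}\label{lem:span}
Let $\cJ\subseteq\Z$ have bounded gaps. There are integers $M,C\ge1$ such that for all $x\in\cX$ we have
\[
\sup_{j\in\Z}\|Mx(\mu^j)\|\le C\sup_{j\in\cJ}\|x(\mu^j)\|.
\]
\end{lem}

\begin{proof}
Let $n=[F:\Q]$. By van der Waerden's theorem there is $L$ such that for every $j\in\Z$ the set $\cJ$ contains a progression $i,i+m,\ldots,i+(n-1)m$ with $|i-j|\le L$ and $1\le m\le L$. The numbers $1,\mu^m,\ldots,\mu^{(n-1)m}$ form a basis of $F$ over $\Q$, and there are only finitely many pairs $(j-i,m)$. So for a fixed $M$, each $M\mu^j$ is a linear combination of $\mu^i,\ldots,\mu^{i+(n-1)m}$ with bounded integer coefficients.
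\end{proof}

\subsection{Limit points of the orbit}

\begin{lem}\label{lem:limit}
Let $x\in\cX$ be such that $a(j)=x(\mu^j)$ is admissible. Then there are $t_n\to\infty$ and $z\in\cX^0$ with $\mu^{t_n}x\to z$.
\end{lem}

\begin{proof}
Let $G$ be as in the definition of admissibility, and let $H=G\cdot\e(a)$. The integers $t$ for which translation by $t$ changes both $G^\dd$ and $H^\dd$ by at most $1/n$ have bounded gaps. By Wiener's lemma, the integers $t$ with
\[
\max_{|j|\le n}\bigl(|G^\cc(t+j)|+|H^\cc(t+j)|\bigr)>1/n
\]
have density zero. So there are $t_n\to\infty$ with $G(t_n+j)\to G^\dd(j)$ and $H(t_n+j)\to H^\dd(j)$ for all $j$. Passing to a subsequence, we have $\mu^{t_n}x\to z$ for some $z\in\cX$, and
\begin{equation}\label{eq:discrete}
G^\dd(j)\,\e(z(\mu^j))=H^\dd(j),\qquad j\in\Z.
\end{equation}

The set $\cJ=\{j:\ |G^\dd(j)|\ge\fM(G)/2\}$ has bounded gaps. Given $\delta>0$, choose $s\ge1$ such that translation by $s$ changes $G^\dd$ and $H^\dd$ by at most $\delta$. By~\eqref{eq:discrete},
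\[
\bigl|\e(z(\mu^{j+s}))-\e(z(\mu^j))\bigr|\le4\delta/\fM(G),\qquad j\in\cJ.
\]
If $\delta$ is small enough, Lemmas~\ref{lem:span} and~\ref{lem:small} show that $M(\mu^s-1)z\in\pi(V^0)$. Since $M(\mu^s-1)\in F^*$ and the kernel of $\pi$ lies in $F$, we obtain $z\in\cX^0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rigid}}

Subtracting an element of $F$ from $\xi$ changes neither the hypothesis nor the conclusion. By strong approximation we may thus assume that $\xi_v$ is integral for all $v\notin S$. Let $\xi_S\in V$ be the projection of $\xi$, and let $x=\pi(\xi_S)$. Then $a(j)=\chi_F(\xi\mu^j)=x(\mu^j)$. Let $G$ and $H=G\cdot\e(a)$ be as before.

By Lemma~\ref{lem:limit} we can write
\[
\mu^{t_n}x=z+\pi(y_n),\qquad z\in\cX^0,\quad y_n\in V,\quad y_n\to0.
\]
Let $y_n^+$ be the component of $y_n$ in $V^+$. If $y_n^+=0$ for some $n$, then $\xi_S\in F+V^0+V^-$, which is the desired conclusion. So we assume that $y_n^+\ne0$ for all $n$ and derive a contradiction.

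Let $s_n\ge0$ be the least integer with $|\mu^{s_n}y_n^+|\ge1$. Then $\mu^{s_n}y_n^+$ is bounded, and the other components of $\mu^{s_n}y_n$ tend to $0$. The orbit of $z$ lies in the sum of a finite subset of $\pi(F)$ and the image of a compact subset of $V^0$. Along a subsequence, we therefore have
\[
\mu^{s_n}y_n\to y\in V^+\setminus\{0\},\qquad \mu^{s_n}z\to z_\infty\in\cX^0,
\]
and the translates of $G$ and $H$ by $t_n+s_n$ converge pointwise to some $G_\infty$ and $H_\infty$. In the limit,
\[
G_\infty(j)\,\e(z_\infty(\mu^j))\,\e(\chi_S(y\mu^j))=H_\infty(j),\qquad j\in\Z.
\]
By Lemma~\ref{lem:Helson}(i), the sequences $G_\infty$ and $H_\infty$ are singular, and $\fM(G_\infty)>0$.

Put $E(j)=\e(-z_\infty(\mu^j))$. As $z_\infty\in\cX^0$, this is a periodic sequence times the values of a smooth function on a torus along an orbit of a rotation. Hence $E$ is the transform of a finite discrete measure, and $EH_\infty$ is singular. It follows that
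\[
E(j)H_\infty(j)-G_\infty(j)=G_\infty(j)\bigl(\e(\chi_S(y\mu^j))-1\bigr)
\]
is singular. Since $y\in V^+$, the right hand side decays exponentially as $j\to-\infty$. By Lemma~\ref{lem:Helson}(ii), it vanishes identically.

Thus $\pi(y)(\mu^j)=0$ on the set $\{j:\ G_\infty(j)\ne0\}$, which has bounded gaps. Lemma~\ref{lem:span} gives $M\pi(y)=0$, and so $y\in F$. But all components of a nonzero element of $F$ are nonzero, whereas $y\in V^+\ne V$. This contradiction completes the proof. \qed

\section{Proof of Theorem~\ref{thm:all}}

\subsection{Computing the limiting phases}

We prove a slightly more general statement, which is needed again in Section~\ref{sec:degenerate}. Theorem~\ref{thm:all} is the case $N_0=1$.

\begin{lem}\label{lem:general}
Let $q\ge1$, and let $B\in\Sp(2d,\Z[1/q])$ satisfy conditions {\rm(a)--(c)}. Let $N\to\infty$ along a sequence of integers $N=N_0N_1$ with $N_0=O(1)$ and $\gcd(N_1,q)=1$. Let $B_N\in\Sp(2d,\Z)$ satisfy
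\[
B_N\equiv I\pmod2,\qquad B_N\equiv B\pmod{N_1}.
\]
Then $\langle\TN(\vu)\psi_N,\psi_N\rangle\to0$ for every nonzero $\vu\in\Z^{2d}$ and all approximate eigenfunctions $\psi_N$ of $U_N(B_N)$.
\end{lem}

\begin{proof}
The hypotheses are preserved if $B$ and $B_N$ are raised to a fixed positive power. So we may assume that no ratio of distinct eigenvalues of $B$ is a root of unity.

Let $g$ be a monic irreducible factor over $\Q$ of the characteristic polynomial of $B$, and let $g^*$ be the monic polynomial with the inverse roots. The kernel of $g(B)$ is $\omega$-orthogonal to the image of $g^*(B)$. Their intersection is invariant and isotropic, so it is zero by~(a). If $g\ne g^*$, then this intersection would be the whole kernel. Hence $g=g^*$, and the kernel and image of $g(B)$ meet trivially. Thus $B$ is diagonalisable, and each eigenvalue is conjugate to its inverse.

Let $\mu_1,\ldots,\mu_r$ represent the conjugacy classes of the eigenvalues, and put $F_i=\Q(\mu_i)$. There are $\kappa_i\in F_i$ such that
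\[
c(j)=\omega(\vu B^j,\vu)=\sum_{i=1}^r\Tr_{F_i/\Q}(\kappa_i\mu_i^j),\qquad j\in\Z.
\]
By~(a), the span of the vectors $\vu B^j$ is not isotropic, so we may assume that $\kappa_1\ne0$. We write $\mu=\mu_1$ and $F=F_1$, and note that $\mu$ is non-degenerate.

Suppose that the conclusion fails. Pass to a subsequence along which the matrix element is bounded away from zero, $N_0$ is constant, $N_1^{-1}\to\theta_p\in\Z_p^*$ for every $p\mid q$, and all limits $a(j)=\lim\omega(\vu B_N^j,\vu)/N$ exist in $\TT$. By Lemma~\ref{lem:adm}, $a$ is admissible.

Every $x\in\Z[1/q]$ satisfies $x\equiv\sum_{p\mid q}\{x\}_p\pmod1$. We apply this to the number $x=(\omega(\vu B_N^j,\vu)-c(j))/N_1$ and obtain the reciprocity relation
\[
\frac{\omega(\vu B_N^j,\vu)}{N_1}\equiv\frac{c(j)}{N_1}-\sum_{p\mid q}\Bigl\{\frac{c(j)}{N_1}\Bigr\}_p\pmod1.
\]
Letting $N\to\infty$, we find that
\[
N_0\,a(j)=\chi_\Q(\theta c(j)),
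\]
where $\theta\in\Ad_\Q$ has the components $\theta_p$ at $p\mid q$, and $0$ at all other places, including $\infty$.

Let $m$ be given by Lemma~\ref{lem:isolate} with $\vh=1$ and $n=2d$. Let $h\in\Z[X]$ be a nonzero polynomial of degree at most $2d$ whose roots are the $m$-th powers of the eigenvalues not conjugate to $\mu$. Then $\kappa=\kappa_1h(\mu^m)\ne0$. Taking for $c_i$ the coefficients of $N_0h$, we see that
\[
j\mapsto\chi_\Q\bigl(\theta\Tr_{F/\Q}(\kappa\mu^j)\bigr)=\chi_F(\theta\kappa\mu^j)
\]
is admissible. By Proposition~\ref{prop:rigid}, there is $\beta\in F$ with $\theta_v\kappa=\beta$ whenever $|\mu|_v>1$.

By~(c), and since $\mu$ is conjugate to $\mu^{-1}$, there is an archimedean place with $|\mu|_v>1$. It gives $\beta=0$. By~(b), there is also a finite place with $|\mu|_v>1$. It lies above some $p\mid q$ and gives $\beta=\theta_p\kappa\ne0$, which is a contradiction.
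\end{proof}

\subsection{Proof of Corollary~\ref{cor:Hecke}}

Let $\lambda$ be an eigenvalue of $A$. By irreducibility, $B=b(A)$ with $b\in\Q[X]$, and $\mu=b(\lambda)$ is not an algebraic integer. The eigenvalues of $A^sB$ are the images of $\lambda^s\mu$ under the $2d$ embeddings of $\Q(\lambda)$ in $\C$.

For all but finitely many $s\in\Z$, no ratio of the images under two different embeddings is a root of unity. Then all powers of $A^sB$ have irreducible characteristic polynomials, so~(a) holds. Condition~(b) holds because $\lambda$ is a unit. By Kronecker's theorem some conjugate of $\lambda$ is off the unit circle, so~(c) holds for all but at most one $s$. Finally, a joint eigenfunction of $U_N(A)$ and $U_N(B)$ is an eigenfunction of $U_N(A^sB)$, and Theorem~\ref{thm:all} applies. \qed

\section{Proof of Theorem~\ref{thm:rec}}

\subsection{The phases modulo $N_k$}

We identify $\Z[A]$ with $\Z[\lambda]$, and we write $N=N_k$ and $\Tr=\Tr_{K/\Q}$. Fix a nonzero $\vu\in\Z^2$ and put $\kappa=\omega(\vu A,\vu)/(\lambda-\lambda^{-1})\ne0$. We have $\omega(\vu A^t,\vu)=\Tr(\kappa\lambda^t)$, since both sides satisfy the same recurrence and agree for $t=0,1$. Hence
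\begin{equation}\label{eq:form}
\omega(\vu\alpha,\vu\beta)=\Tr(\kappa\alpha\beta'),\qquad\alpha,\beta\in\Z[\lambda].
\end{equation}
Define
\[
\cA=K[X,X^{-1}]/(P),\qquad
\ell_k(x)=\Tr\bigl(\kappa\,x(\lambda^k)\bigr)/N_k\quad\text{for }x\in K[X,X^{-1}].
\]

\begin{lem}\label{lem:rho}
There is a $K$-linear map $\rho:\cA\to K$, which does not vanish on any nonzero ideal, with the following property. For each fixed $x\in K[X,X^{-1}]$ there is $y\in K[X,X^{-1}]$ such that, uniformly in $t\in\Z$ and large $k$,
\begin{equation}\label{eq:expansion}
\ell_k(\lambda^tx)=\Tr\bigl(\kappa\lambda^ty(\lambda^k)\bigr)+\rho(x)'\lambda^{-t}+O\bigl(\lambda^{|t|-k}\bigr).
\end{equation}
The first term on the right is a rational number with denominator bounded in terms of $x$.
\end{lem}

\begin{proof}
The polynomial $P_0=X^DP$ has degree $2D$, and $P_0(0)\ne0$. We can write $x=yP+X^{-D}r$ with a unique $r\in K[X]$ of degree less than $2D$. Put $\rho(x)=\kappa r(0)/P_0(0)$. Since $N_k$ is rational,
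\[
\ell_k(\lambda^tx)=\Tr\bigl(\kappa\lambda^ty(\lambda^k)\bigr)+\Tr\bigl(\kappa\lambda^tr(\lambda^k)/P_0(\lambda^k)\bigr).
\]
The number $r(\lambda^k)/P_0(\lambda^k)$ is $O(\lambda^{-k})$. Conjugation replaces $\lambda^k$ by $\lambda^{-k}$, so the conjugate of this number is $(r(0)/P_0(0))'+O(\lambda^{-k})$. This gives~\eqref{eq:expansion}, and the denominators are bounded because $\lambda$ is a unit.

A nonzero ideal of $\cA$ contains some $X^{-D}r$ with $r\ne0$ and $\deg r<2D$. Dividing by a power of $X$, we can arrange that $r(0)\ne0$.
\end{proof}

We first prove part~(ii). Suppose that along a subsequence there are eigenfunctions $\psi_N$ of $U_N(A)$ with $|\langle\TN(\vu)\psi_N,\psi_N\rangle|\ge c>0$. Let $\cR=\Z[\lambda][X,X^{-1}]$. Passing to a further subsequence, we may assume that $\ell(x)=\lim\ell_k(x)$ exists in $\TT$ for all $x\in\cR$. By~\eqref{eq:form},
\begin{equation}\label{eq:ell}
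\ell(\lambda^sX^w)=\lim\omega(\vu A^{s+wk},\vu)/N,\qquad s,w\in\Z.
\end{equation}

By Gauss's lemma there is an integer $M\ge1$ such that $M\kappa x/P$ has integral coefficients whenever $x\in\cR$ is divisible by $P$. For such $x$ we have $M\ell(x)=0$. So $M\ell$ is defined on the image of $\cR$ in $\cA$. As $\TT$ is divisible, it extends to an additive homomorphism
\[
\Xi:\cA\to\TT.
\]
Every element of $\cA$ has a nonzero integer multiple in the image of $\cR$. Hence~\eqref{eq:expansion} with $t=0$ implies that
\begin{equation}\label{eq:irrational}
\Xi(x)\equiv M\rho(x)'\pmod\Q,\qquad x\in\cA.
\end{equation}

Let $\Phi$ be the minimal polynomial of $\mu$ over $K$, and let $F=K(\mu)$. The ideal
\[
\fs=\{x\in\cA:\ \Phi x=0\}
\]
is a one-dimensional vector space over $F$, on which $X$ acts as $\mu$. By Lemma~\ref{lem:rho} we have $\rho(\fs)=K$.

In Sections~\ref{sec:indep} and~\ref{sec:mult} we assume that $\zeta\mu$ is not a root of $P$ for any root of unity $\zeta\ne1$.

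\subsection{An independent root}\label{sec:indep}

Let $\mu$ be independent. Fix a nonzero $z_0\in\fs$, and choose $\xi\in\Ad_F$ such that
\[
\Xi(yz_0)=\chi_F(\xi y),\qquad y\in F.
\]
For integers $s$ and $w\ne0$, put $\gamma=\lambda^sX^w\in\cA$ and $\nu=\lambda^s\mu^w\in F$. We call $(s,w)$ {\it generic\/} if $\tau(\gamma)/\nu$ is not a root of unity for any homomorphism of $\Q$-algebras $\tau:\cA\to\C$, apart from the one with $\tau(\lambda)=\lambda$ and $\tau(X)=\mu$.

If $\tau(\lambda)=\lambda$, then this condition holds by our assumption on $\mu$. If $\tau(\lambda)=\lambda^{-1}$, then $\tau(\gamma)/\nu=\lambda^{-2s}(\tau(X)/\mu)^w$ is a root of unity for at most one value of $s/w$. So only finitely many slopes $s/w$ are excluded.

Fix a generic pair. Then $\nu$ is non-degenerate in $F$. By~\eqref{eq:ell} and Lemma~\ref{lem:adm}, applied to the matrices $A^{s+wk}$, the sequence $j\mapsto\ell(\gamma^j)$ is admissible. Let $m$ be given by Lemma~\ref{lem:isolate} with $\vh=1$ and $n=\dim_\Q\cA$. Let $h$ and $g$ be the minimal polynomials over $\Q$ of $\gamma^m\in\cA$ and $\nu^m\in F$. Let $h_1\in\Z[X]$ be a nonzero constant multiple of $h/g$, and put $z=h_1(\gamma^m)$. Then $z\ne0$ and $g(\gamma^m)z=0$.

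The Laurent polynomial $g(\lambda^{sm}X^{wm})$ has simple roots and vanishes at $\mu$. Suppose that it vanishes at a root $\mu_1$ of $P$. Then some automorphism $\sigma$ of $\overline\Q$ takes $\lambda^{sm}\mu_1^{wm}$ to $\nu^m$, and genericity forces $\sigma(\lambda)=\lambda$ and $\sigma(\mu_1)=\mu$. So the greatest common divisor of this Laurent polynomial and $P$ is $\Phi$. Therefore $z\in\fs$, say $z=yz_0$ with $y\in F^*$.

By Lemma~\ref{lem:isolate}, the sequence
\[
j\mapsto\Xi(z\gamma^j)=\chi_F(\xi y\nu^j)
\]
is admissible. Put $\varphi_v=(\log|\lambda|_v,\log|\mu|_v)\in\R^2$. Proposition~\ref{prop:rigid} now shows that $\xi_v$ is one and the same element of $F$ for all places $v$ with $(s,w)\cdot\varphi_v>0$.

Suppose that $\varphi_{v_1}$ and $\varphi_{v_2}$ are nonzero and do not point in opposite directions. Then some generic $(s,w)$ has a positive scalar product with both, and so $\xi_{v_1}=\xi_{v_2}\in F$. Since $\lambda$ and $\mu$ are multiplicatively independent, the $S$-unit theorem shows that the vectors $\varphi_v$ span $\R^2$. So two opposite vectors can be compared through a third one. All archimedean places have $\varphi_v\ne0$, and we conclude that there is $\beta\in F$ with $\xi_v=\beta$ for all archimedean $v$.

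It follows that $\Xi(yz_0)=\chi_F((\xi-\beta)y)\in\Q/\Z$ for all $y\in F$. This contradicts~\eqref{eq:irrational}, because $\rho(\fs)=K$.

\subsection{A multiple root}\label{sec:mult}

We may now assume that $\mu$ is multiple and $\mu^w=\lambda^s$ with $w\ge1$. The conjugates of $\mu$ over $K$ are roots of $P$ of the form $\zeta\mu$, so $\mu\in K$ and $F=K$. Put $\gamma=\lambda^{-s}X^w$. By our assumption on $\mu$, for every $m\ge1$ the element $\gamma^m-1$ generates the ideal $\mathfrak m=(X-\mu)$ of $\cA$.

By Lemma~\ref{lem:adm}, applied to $A$ and $A^{wk-s}$, the function $(i,j)\mapsto\ell(\lambda^i\gamma^j)$ is admissible on $\Z^2$. Let $m$ be given by Lemma~\ref{lem:isolate} with $\vh=(0,1)$ and $n=\dim_\Q\cA$. The image of $\gamma^m-1$ in $\cA/\mathfrak m^2$ is a nonzero nilpotent. So the minimal polynomial of $\gamma^m$ over $\Q$ is a constant multiple of $(X-1)^2h_1(X)$ with $h_1\in\Z[X]$. The element $z=h_1(\gamma^m)$ satisfies $\mathfrak mz\ne0$ and $\mathfrak m^2z=0$. Hence
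\[
z_1=(\gamma-1)z\in\fs\setminus\{0\}\qquad\text{and}\qquad\gamma^jz=z+jz_1,\quad j\in\Z.
\]
By Lemma~\ref{lem:isolate}, the function
\[
a(i,j)=\Xi(\lambda^i\gamma^jz)=\Xi(\lambda^iz)+jt_i,\qquad t_i=\Xi(\lambda^iz_1),
\]
is admissible. Let $G$ be the corresponding weight, and let $G\cdot\e(a)$ be the transform of the measure $\sigma$ on $\TT^2$. Let $g_i\ge0$ be the mean of $G(i,j)$ over $j$. It equals the absolute value of the mean of $G(i,j)\e(a(i,j))\e(-jt_i)$ over $j$, so
\[
g_i\le|\sigma|(\TT\times\{t_i\}).
\]

We have $\fs=Kz_1$, so $\alpha=M\rho(z_1)'\ne0$, and $t_i\equiv\alpha\lambda^{-i}\pmod\Q$ by~\eqref{eq:irrational}. Thus $t_i$ determines $\alpha\lambda^{-i}-\alpha'\lambda^i$, which takes each value for at most two integers $i$. Therefore
\[
\sum_{i\in\Z}g_i\le2|\sigma|(\TT^2)<\infty.
\]
This is impossible, since the sequence $(g_i)$ has mean $\fM(G)>0$.

\subsection{The degenerate case with $D=1$}\label{sec:degenerate}

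It remains to treat the case where $P=\alpha X+b+\alpha'X^{-1}$ has two distinct roots $\mu$ and $\zeta\mu$, with $\mu$ independent and $\zeta$ a root of unity. The product of the roots is $\alpha'/\alpha$. So for some $w\ge1$ both roots have the same $w$-th power $\nu\in K$, and $\nu\nu'=1$. The unit group of $K$ has rank one, so $\nu$ is not a unit.

Let $q$ be the product of the primes $p$ above which $\nu$ has a nonzero valuation. Replacing $w$ by a multiple, we may assume that $\nu\in\Z[\lambda][1/q]$. The corresponding matrix $B\in\Z[1/q][A]$ has determinant one. Its eigenvalues $\nu^{\pm1}$ are real and non-integral, and all their positive powers are irrational. So $B$ satisfies (a)--(c).

Since $P$ divides $X^w-\nu$, there is a fixed integer $M_1\ge1$ with
\[
M_1(\lambda^{wk}-\nu)\in N\,\Z[\lambda].
\]
Above each $p\mid q$ there is a prime ideal at which $\nu$ has positive valuation, and $\lambda^{wk}-\nu$ is a unit there. Hence $N/\gcd(N,M_1)$ is coprime to $q$, and $A^{wk}\equiv B$ modulo this number. Eigenfunctions of $U_N(A)$ are eigenfunctions of $U_N(A^{wk})$, so Lemma~\ref{lem:general} applies with $B_N=A^{wk}$. This completes the proof of part~(ii).

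\subsection{Concluding the proof}

We now prove part~(i). As in~\cite{FND}, we exhibit a state which is localised for a positive proportion of the time. However, the period need not be $O(\log N)$ here, and we work with several short periods at once.

Let all roots of $P$ be simple and dependent. Choose $w\ge1$ such that their $w$-th powers are powers of $\lambda$, and let $\lambda^{s_1},\ldots,\lambda^{s_r}$ be the distinct values which occur. Put
\[
e_i(X)=\prod_{j\ne i}\frac{X^w-\lambda^{s_j}}{\lambda^{s_i}-\lambda^{s_j}},\qquad T_i=wk-s_i.
\]
Then $\sum_ie_i=1$, each $e_i$ is nonzero in $\cA$, and $P$ divides both $(X^w-\lambda^{s_i})e_i$ and $e_ie_j$ for $i\ne j$. Let $M$ now denote a fixed, sufficiently divisible, positive integer. The numbers $E_i=Me_i(\lambda^k)$ lie in $\Z[\lambda]$, their sum is $M$, and modulo $2N$ they satisfy
\begin{equation}\label{eq:idem}
\lambda^{T_i}E_i\equiv E_i,\qquad E_i^2\equiv ME_i,\qquad E_iE_j\equiv0\quad(i\ne j).
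\end{equation}

We need two consequences of Lemma~\ref{lem:rho}. First, for $0\le t_1,t_2\le k/3$ and all $i,j$, we have
\begin{equation}\label{eq:commute}
\omega(\vu E_i\lambda^{t_1},\vu E_j\lambda^{t_2})/N\equiv O\bigl(\lambda^{-|t_1-t_2|}\bigr)\pmod2.
\end{equation}
Indeed, by~\eqref{eq:form} the left hand side is $M^2\ell_k(\lambda^tx)$, where $t=t_1-t_2$ and $x$ is a fixed Laurent polynomial. If $M$ is sufficiently divisible, then the first term in~\eqref{eq:expansion} contributes an even integer, and also $M^2\rho(x)'\lambda^{-t}\equiv-M^2\rho(x)\lambda^t\pmod2$. One of these two expressions is $O(\lambda^{-|t|})$, as is the error term.

Secondly, for a nonzero integer $n$,
\begin{equation}\label{eq:order}
n\,\vu E_i\equiv0\pmod N\quad\Longrightarrow\quad|n|\gg\lambda^{k/2}.
\end{equation}
Indeed, $\rho$ maps the ideal $e_i\cA$ onto $K$, so there is a monomial $x=\lambda^sX^j$ with $\rho(xe_i)\notin\Q$. The congruence and~\eqref{eq:form} imply that $nM\ell_k(xe_i)\in\Z$. By~\eqref{eq:expansion}, we then have $\|n\vartheta\|\ll|n|\lambda^{-k}$ for a fixed quadratic irrational $\vartheta$. On the other hand, $\|n\vartheta\|\gg1/|n|$ by Liouville's inequality.

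Let $L$ be a large integer divisible by all $s_i-s_j$ with $i\ne j$, and let $k$ be large in terms of $L$. The implied constants below do not depend on $L$. Put $Q=\lfloor\lambda^{L/2}\rfloor$ and
\[
\cG_i=\{t\in\Z:\ 0\le t\le k/3,\ t\equiv iL\ (\mathrm{mod}\ rL)\},\qquad\cG=\cG_1\cup\ldots\cup\cG_r.
\]
For $t\in\cG_i$, let $\vv_t=\vu E_i\lambda^t$.

We claim that the vectors $\sum_{t\in\cG}n_t\vv_t$ with $0\le n_t\le Q$ are distinct modulo $N$. Otherwise $\sum_tn_t\vv_t\equiv0\pmod N$, where $|n_t|\le Q$ and $n_t\ne0$ for some $i$ and some $t\in\cG_i$. The number $\alpha=\sum_{t\in\cG_i}n_t\lambda^t$ is nonzero, as its leading term dominates. Multiplying the congruence by $E_i\alpha'$ and using~\eqref{eq:idem}, we obtain $M\alpha\alpha'\,\vu E_i\equiv0\pmod N$. Since $0<|\alpha\alpha'|\ll Q^2\lambda^{k/3}$, this contradicts~\eqref{eq:order}.

Now consider the operator
\[
\Theta=\sum_{(n_t)\in\{0,\ldots,Q-1\}^\cG}\TN\Bigl(\sum_{t\in\cG}n_t\vv_t\Bigr).
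\]
Operators $\TN(\vv)$ with incongruent $\vv$ modulo $N$ are orthogonal for the Hilbert--Schmidt norm $\|\cdot\|_2$, and they all have the same norm. Multiplication by $\TN(\vv_t)$ shifts $n_t$ by one. By~\eqref{eq:Weyl} and~\eqref{eq:commute}, it also multiplies each term by $1+O(Q\lambda^{-L})$. Therefore
\begin{equation}\label{eq:Theta}
\|\TN(\vv_t)\Theta-\Theta\|_2\ll\bigl(Q^{-1/2}+Q\lambda^{-L}\bigr)\|\Theta\|_2\ll\lambda^{-L/4}\|\Theta\|_2,\qquad t\in\cG.
\end{equation}

Call an integer $t$ {\it good\/} if for each $i$ there is $t_i\in\cG_i$ with $t\equiv t_i\pmod{T_i}$. For $i\ne j$, the number $\gcd(T_i,T_j)$ divides $s_i-s_j$ and hence divides $L$. So every choice of $t_1,\ldots,t_r$ gives a solvable system of congruences, and the good integers have density
\[
\delta\ge\prod_{i=1}^r\frac{\#\cG_i}{T_i}\gg L^{-r}.
\]
For good $t$, we have $M\vu A^t\equiv\vv_{t_1}+\ldots+\vv_{t_r}\pmod{2N}$ by~\eqref{eq:idem}. Hence~\eqref{eq:Weyl}, \eqref{eq:commute} and~\eqref{eq:Theta} give
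\begin{equation}\label{eq:good}
\|\TN(M\vu A^t)\Theta-\Theta\|_2\ll\lambda^{-L/4}\|\Theta\|_2.
\end{equation}

Finally, let $H=\lfloor\lambda^{L/5}\rfloor$, and put
\[
f(\vx)=\Bigl|\frac1H\sum_{n=0}^{H-1}\e(nM\vu\cdot\vx)\Bigr|^2,\qquad
Z_t=\frac1H\sum_{n=0}^{H-1}\TN(M\vu A^t)^n.
\]
The integral of $f$ is $1/H$, and $U_N(A)^{-t}\OPN(f)U_N(A)^t=Z_t^*Z_t$. If $L$ is large, then~\eqref{eq:good} shows that $\|Z_t\Theta\|_2\ge\|\Theta\|_2/2$ for all good $t$.

Let $Y$ be the mean of the periodic sequence $Z_t^*Z_t$. It is self-adjoint, it commutes with $U_N(A)$, and
\[
\tr(\Theta^*Y\Theta)\ge\delta\|\Theta\|_2^2/4.
\]
So $Y$ and $U_N(A)$ have a common eigenfunction $\psi$ of norm one with $\langle\OPN(f)\psi,\psi\rangle=\langle Y\psi,\psi\rangle\ge\delta/4$. Thus, for a sufficiently large fixed $L$ and all large $k$,
\[
\Delta_A(f,N_k)\ge\delta/4-1/H\gg L^{-r},
\]
which proves part~(i). \qed

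\end{document}
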